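# Global Markov properties for continuous-time feedback systems with general noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we prove global Markov properties for mixed graphs of stochastic differential equations with feedback. The coefficients are locally Lipschitz, the driving Lévy process is arbitrary, and no moment or non-degeneracy condition is imposed. Additive noise may even be any càdlàg process. We show that $m$-separation implies conditional independence of the sample paths and that $\mu$-separation implies local independence. Feedback through a noise coefficient is recorded by an undirected edge. Earlier results of this strength require noise for which a likelihood is available. We instead approximate the feedback by a finite exchange of noisy messages which, in the limit, discloses only the observed paths. The $m$-separation criterion is complete for our class, and Lipschitz continuity cannot be replaced by Hölder continuity of any order below one. Finally, we obtain both Markov properties for stationary Lévy-driven multivariate continuous-time AR (MCAR) processes.

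## 1. Introduction

In this paper, we study which independence relations between the components of a continuous-time system can be read from its equations. Each component $X_v$, $v\in V$, is a vertex of a mixed graph. A directed edge $u\to v$ indicates that $X_u$ enters the equation of $X_v$, and undirected edges indicate dependence through the noise terms. The graph thus describes infinitesimal relations in the fully observed system. A global Markov property turns them into statements about subprocesses, which is what is needed when some components are unobserved.

The difficulty is feedback. In discrete time, cycles can be resolved step by step, and Markov properties are well understood (Eichler, 2007, 2012). For nonlinear simultaneous equations, on the other hand, the usual separation criterion is false (Spirtes, 1995). A differential equation lies between the two. It respects the order of time, but a signal travels around a cycle infinitely often in every time interval. The literature deals with this in three ways.

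The first is to choose the noise so that a likelihood exists. This covers point processes (Didelez, 2008), interacting jump processes (Ganguly and Ramanan, 2022), non-degenerate diffusions (Mogensen, Malinsky and Hansen, 2018; Lacker, Ramanan and Wu, 2021) and additive fractional Brownian noise (Hu, Ramanan and Salkeld, 2024). For correlated Brownian noise, Mogensen and Hansen (2022) prove the global Markov property of local independence for Ornstein–Uhlenbeck processes, and they conjecture in their preprint that it holds beyond this case. Boeken and Mooij (2026) prove the $d$-separation Markov property for a class of equations with additive Brownian noise. However, if the noise is compound Poisson, or is absent from one equation, then a change of the drift typically produces a singular law, and there is no likelihood to factorise.

The second way is to weaken the conclusion by using the $\sigma$-separation of Forré and Mooij (2017). Boeken and Mooij (2026) establish this property for general Lipschitz semimartingale equations and also derive a Markov property for local independence. Kempf, Kilbertus and Manten (2026) give a time-asymmetric version. But $\sigma$-separation never separates two vertices on a common cycle.

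The third way is to replace independence by orthogonality. This is the approach of Fasen-Hartmann and Schenk (2025), whose paper is our starting point. They prove global Markov properties for a graph defined by prediction over a finite horizon. For their sparser local graph they obtain special cases, and they identify the extension of the independence theory to Lévy-driven Itô processes as a challenge.

We show that neither special noise nor a weaker conclusion is needed for feedback through the drift. Our main result, Theorem 3.3, states that $m$-separation implies conditional independence of the paths for locally Lipschitz equations driven by an arbitrary Lévy process, or by arbitrary additive càdlàg noise. For example, consider
$$
X_v(t)=N_v(t)+\int_0^t f_v\big(X_{v-1}(s),X_v(s)\big)\,ds,\qquad v\in\mathbb Z/4\mathbb Z,
$$
with Lipschitz functions $f_v$ and independent processes $N_v$. Then the paths $X_1$ and $X_3$ are independent given the paths $X_2$ and $X_4$, whatever the laws of the $N_v$. As a consequence of Theorem 3.3, we obtain the global Markov property of local independence for Lévy-driven Itô processes with dependent noise (Theorem 4.2). A separate algebraic argument treats stationary MCAR processes (Theorem 5.1). One qualification is built into our graph: a directed edge that acts through a noise coefficient and lies on a cycle must be accompanied by an undirected edge.

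For the proof, we divide the system between two parties with independent noise. It is classical that a finite public conversation leaves them conditionally independent (see, e.g., Maurer, 1993). The obstacle is that a conversation which approximates the system may disclose more than the observed paths do, since even a tiny approximation error can encode an unobserved variable. We hide this error in artificial Gaussian noise. The noise is uniformly small, but it grows so quickly in time that it dominates the error caused by all earlier noise. It is distributed over dyadic intervals as in the binary mechanism of differential privacy (Dwork et al., 2010; Chan, Shi and Song, 2011).

### Structure of the paper

Section 2 contains tools on conditional independence and mixed graphs. In Section 3, we introduce the model, state the main theorem and discuss its sharpness. Section 4 treats local independence and Section 5 treats MCAR processes. All proofs are given in the appendix.

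### Notation

The set $V$ is finite, and $x_A=(x_v)_{v\in A}$ for $A\subseteq V$. All $\sigma$-fields are completed, and $\perp\!\!\!\perp$ denotes conditional independence. For the process under consideration, $\mathcal F^A_t$ is generated by the components in $A$ up to time $t\le\infty$, and $\mathcal F^A_{t+}=\bigcap_{u>t}\mathcal F^A_u$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the $L^2(\mathbb P)$-norm and $d_{TV}(P,Q)=\sup_E|P(E)-Q(E)|$.

## 2. Preliminaries

### 2.1. Conditional independence

The first lemma is a form of the weak union property. It says that either party may announce something that it knows.

**Lemma 2.1.** *Let $\mathcal A_1\perp\!\!\!\perp\mathcal A_2\mid\mathcal H$ and let $\mathcal G\subseteq\mathcal A_i\vee\mathcal H$ for $i=1$ or $i=2$. Then $\mathcal A_1\perp\!\!\!\perp\mathcal A_2\mid\mathcal H\vee\mathcal G$.*

Conditional independence is not preserved by almost sure limits, so we need two more specific limit operations. For measurable functions $\varphi,\psi$ with values in $[-1,1]$, put
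$$
\rho(\xi,\eta,M)=\mathbb E\big|\operatorname{Cov}\big(\varphi(\xi),\psi(\eta)\mid M\big)\big|.
$$
Then $\xi\perp\!\!\!\perp\eta\mid M$ if and only if $\rho(\xi,\eta,M)=0$ for all $\varphi,\psi$.

**Lemma 2.2.**

(a) *If $(\xi,\eta,M)$ and $(\xi',\eta',M')$ have laws $P$ and $P'$, then $|\rho(\xi,\eta,M)-\rho(\xi',\eta',M')|\le16\,d_{TV}(P,P')$.*

(b) *Let $Y$ take values in a Polish space. Suppose that $M_n\perp\!\!\!\perp(\xi,\eta)\mid Y$ and that $g_n(M_n)\to Y$ in probability for some measurable $g_n$. Then $\rho(\xi,\eta,M_n)\to\rho(\xi,\eta,Y)$.*

Part (a) quantifies the known closedness of conditional independence in total variation (Lauritzen, 2024).

### 2.2. Mixed graphs

A mixed graph $G$ on $V$ has directed edges $u\to v$, where loops are allowed, and undirected edges $u\sim v$. We write $\mathrm{pa}(A)$ for the vertices with a directed edge into $A$, and $\mathrm{an}(A)$ for the ancestors of $A$, including $A$ itself. The set $A$ is *ancestral* if $\mathrm{an}(A)=A$. Two vertices belong to the same *strong component* if each is an ancestor of the other. As in Eichler (2007), paths may repeat vertices and edges.

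**Definition 2.3.** An occurrence of an intermediate vertex $v$ on a path is a *collider* if neither adjacent edge of the path is a directed edge out of that occurrence. The path is *$m$-connecting* given $C$ if its colliders lie in $C$ and its other intermediate vertices lie outside $C$. For disjoint sets $A,B,C$, we write $A\bowtie_m B\mid C\ [G]$ if there is no $m$-connecting path between $A$ and $B$ given $C$.

If undirected edges are read as bidirected edges, this is $d$-separation. The next lemma adapts the edge-deletion test for acyclic graphs (Darwiche, 2009, Chapter 4).

**Lemma 2.4.** *Let $A\bowtie_m B\mid C\ [G]$. Then $W=\mathrm{an}(A\cup B\cup C)$ has a partition $W=V_1\cup V_2$ with $A\subseteq V_1$ and $B\subseteq V_2$ such that*

(S1) *no undirected edge joins $V_1$ and $V_2$;*

(S2) *every directed edge between $V_1$ and $V_2$ starts in $C$.*

## 3. Local independence graphs for stochastic differential equations

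### 3.1. The model and its graph

Let $L=(L_v)_{v\in V}$ be a Lévy process, where each $L_v$ may be vector-valued. Let $\theta=(\theta_v)_{v\in V}$ be a family of random elements of standard Borel spaces, independent of $L$. We call $\zeta_v=(\theta_v,L_v)$ the *noise at $v$*. We use the usual filtration generated by $L$, with $\theta$ known at time zero, and consider
$$
X_v(t)=N_v(t)+\int_0^t f_v\big(s,\theta_v,X(s)\big)\,ds+\int_0^t\sigma_v\big(X(s-)\big)\,dL_v(s),\qquad v\in V. \tag{3.1}
$$
Here $X_v(t)\in\mathbb R^{d_v}$, and $N_v$ is a $\sigma(\theta_v)$-measurable càdlàg process.

**Assumption 1.** The functions $\sigma_v$ are locally Lipschitz and the $f_v$ are measurable. For each $r\in\mathbb N$ there is a finite measurable $K_{v,r}(\theta_v)$ which, for all $t\le r$, bounds both $|f_v(t,\theta_v,\cdot)|$ and the Lipschitz constant of $f_v(t,\theta_v,\cdot)$ on $\{\max_u|x_u|\le r\}$. The solution of (3.1) does not explode.

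**Assumption 2.** At least one of the following holds.

(a) All $\sigma_v$ are constant.

(b) For each $T$ there are $\alpha\in(0,1]$ and $K<\infty$ with $\mathbb E[|N(t)-N(s)|^2\wedge1]\le K|t-s|^\alpha$ for $s,t\le T$.

For an ordinary Lévy-driven equation, $N_v$ is just the initial value and (b) is automatic. Under (a), $N$ is an arbitrary càdlàg process. In particular, ordinary differential equations with random parameters are included.

**Definition 3.1.** A mixed graph $G$ is a *local independence graph* for (3.1) if the following hold.

(G1) The functions $f_v$ and $\sigma_v$ depend on $x$ only through $x_{\mathrm{pa}(v)}$.

(G2) If no undirected edge joins the disjoint sets $A$ and $B$, then $\zeta_A$ and $\zeta_B$ are independent.

(G3) If $\sigma_v$ depends on $x_u$, where $u\ne v$ lies in the strong component of $v$, then $u\sim v$.

**Remark 3.2.**

(a) Two blocks of a Lévy process are independent if and only if their Gaussian parts are uncorrelated and they never jump together (Sato, 1999, Exercise 12.10). Both conditions are pairwise. Hence, for independent $\theta_v$, (G2) holds if we draw $u\sim v$ whenever $L_u$ and $L_v$ are dependent.

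(b) Condition (G3) is void if each $\sigma_v$ depends only on $x_v$. It never restricts the drift.

### 3.2. The global AMP Markov property

We now state the main result. The name of the property, after Andersson, Madigan and Perlman, follows Fasen-Hartmann and Schenk (2025).

**Theorem 3.3.** *Let $X$ solve (3.1) under Assumptions 1 and 2, and let $G$ be a local independence graph for (3.1). Then $X$ satisfies the global AMP Markov property: for all disjoint $A,B,C\subseteq V$ and all $T\in(0,\infty]$,*
$$
A\bowtie_m B\mid C\ [G]\quad\Longrightarrow\quad\mathcal F^A_T\perp\!\!\!\perp\mathcal F^B_T\mid\mathcal F^C_T .
$$

The proof compares two finite families of Gaussian messages. The first consists of noisy measurements of the true path $X_C$, so it discloses nothing beyond $X_C$. The second is produced by the two parties of Lemma 2.4, each solving its own equations with the other's messages as input, so it preserves conditional independence. We show that the relative entropy between the two tends to zero while their resolution becomes arbitrarily fine.

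**Remark 3.4.**

(a) Let $G$ arise from a graph $G'$ satisfying (G1) and (G2) by adding the edges required in (G3). Then every $\sigma$-separation in $G'$ is an $m$-separation in $G$. Indeed, on an $m$-connecting path we may replace each added edge by the parallel directed edge. These edges stay within a strong component, so the new path is $\sigma$-open. For the equations (3.1), Theorem 3.3 therefore contains the $\sigma$-separation property.

(b) Suppose that the $\zeta_v$ are independent, that $\sigma_v$ depends only on $x_v$, and that $f_v$ depends on $v$ and its neighbours in an undirected graph. Then any set $A$ is $m$-separated from the remaining vertices by those at distance one or two from $A$. Hence the paths form a second-order Markov random field. For finite graphs and the coefficients considered here, this extends the theorem of Lacker, Ramanan and Wu (2021) to degenerate noise and to jumps.

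The components may also interact through jump intensities, as in point process models.

**Corollary 3.5.** *In the setting of Theorem 3.3, let $T<\infty$. Suppose that each $L_v$ has a coordinate $\Pi_v$ which is a unit Poisson process, and that the $\Pi_v$ are independent of each other and of all remaining noise. Let $\lambda_v\ge0$ be a bounded measurable function of $x_{\mathrm{pa}(v)}$, and define*
$$
\frac{d\mathbb Q}{d\mathbb P}=\prod_{v\in V}\mathcal E_v,\qquad \mathcal E_v=e^{\int_0^T(1-\lambda_v(X(s)))\,ds}\prod_{s\le T:\ \Pi_v(s)\ne\Pi_v(s-)}\lambda_v(X(s-)),
$$
*so that $\Pi_v$ has $\mathbb Q$-intensity $\lambda_v(X(t-))$ on $[0,T]$. Then the conclusion of Theorem 3.3 for this $T$ also holds under $\mathbb Q$.*

### 3.3. Sharpness

The graphical criterion cannot be improved for this class, and the order of time alone is not enough for the theorem.

**Proposition 3.6.**

(a) *Let $A,B,C$ be disjoint, and suppose that $A$ and $B$ are not $m$-separated given $C$ in a mixed graph $G$. Then, for suitable dimensions $d_v$, there is a system satisfying Assumptions 1 and 2 with local independence graph $G$ for which $\mathcal F^A_T\perp\!\!\!\perp\mathcal F^B_T\mid\mathcal F^C_T$ fails for every $T>0$.*

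(b) *For every $\gamma\in(0,1)$ there is a system (3.1) with $\sigma=0$, independent noises, a unique solution, and a drift that is locally $\gamma$-Hölder in $x$, locally uniformly in $t$, for which the conclusion of Theorem 3.3 fails for every $T>0$.*

## 4. Directed influences: the global Markov property for local independence

We turn to the asymmetric relation which is the continuous-time counterpart of Granger non-causality (Comte and Renault, 1996; Didelez, 2008). In this section, $N_v(t)=X_v(0)$ and $f_v$ does not depend on $\theta_v$. Then $X$ is a Lévy-driven Itô process, and the differential characteristics of $X_B$ are determined by
$$
\Lambda_B(t)=\big(f_v(t,X(t)),\,\sigma_v(X(t))\big)_{v\in B}.
$$

**Definition 4.1.** Let $A,B,C\subseteq V$. Then $X_B$ is *locally independent* of $X_A$ given $X_C$ if, for all $t$ and all bounded measurable $g$,
$$
\mathbb E\big[g(\Lambda_B(t))\mid\mathcal F^{A\cup C}_{t+}\big]=\mathbb E\big[g(\Lambda_B(t))\mid\mathcal F^{C}_{t+}\big]\quad\mathbb P\text{-a.s.}
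$$
We write $X_A\not\to X_B\mid X_C$.

No moments are needed for this definition. If the drift is integrable, the identity extends to the drift itself, which is the definition of Mogensen and Hansen (2022). We call a path *$B$-pointing* if its last edge is directed into its final vertex and this vertex lies in $B$.

**Theorem 4.2.** *Let Assumption 1 hold, let $G$ be a local independence graph for (3.1), and let $A,B,C\subseteq V$. If no $B$-pointing path starting in $A\setminus C$ is $m$-connecting given $C$, then $X_A\not\to X_B\mid X_C$.*

**Remark 4.3.**

(a) Every path excluded in the theorem is $\mu$-connecting in the sense of Mogensen and Hansen (2022). Thus $\mu$-separation implies local independence.

(b) Their canonical local independence graph is defined for diffusions with a $C^1$ drift and a constant invertible noise coefficient. For independent initial values it satisfies (G1)–(G3). Theorem 4.2 therefore confirms their conjecture for all these diffusions and extends it to singular noise coefficients and arbitrary Lévy noise. The Brownian case overlaps with the results of Boeken and Mooij (2026).

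(c) The local undirected relation needs no separation argument. If $a\ne b$ are not joined by an undirected edge, then $[L_a,L_b]=0$. Hence $[X_a,X_b]=0$, regardless of which other components are observed.

## 5. Markov properties for MCAR processes

A stationary initial value usually violates (G2), so stationary processes need their own argument. Let $V=\{1,\ldots,k\}$ and let $L$ be a two-sided $k$-dimensional Lévy process with $\mathbb E\log^+|L(1)|<\infty$. Let
$$
P(z)=I_kz^p+A_1z^{p-1}+\cdots+A_p,
$$
where all zeros of $\det P$ have negative real part. The causal MCAR$(p)$ process $Y$ (Marquardt and Stelzer, 2007) is strictly stationary and càdlàg. It satisfies $P(D)Y=DL$ in the sense of distributions, where $D$ denotes differentiation.

Now $\mathcal F_t^A$ is generated by $Y_A$ on $(-\infty,t]$. Local independence is defined as in Definition 4.1, using the drift of $D^{p-1}Y_B$,
$$
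\Lambda_B(t)=-\Big(\sum_{j=1}^pA_jD^{p-j}Y(t)\Big)_B .
$$
Let $G_Y$ contain all loops and, for $a\neq b$, the edges
$$
a\to b\iff[A_j]_{ba}\ne0\text{ for some }j,\qquad\quad a\sim b\iff L_a\text{ and }L_b\text{ are dependent}.
$$

**Theorem 5.1.** *Let $Y$ be a causal MCAR$(p)$ process.*

(a) *If $A\bowtie_mB\mid C\ [G_Y]$, then $\mathcal F^A_t\perp\!\!\!\perp\mathcal F^B_t\mid\mathcal F^C_t$ for all $t\in(-\infty,\infty]$.*

(b) *If no $B$-pointing path starting in $A\setminus C$ is $m$-connecting given $C$ in $G_Y$, then $Y_A\not\to Y_B\mid Y_C$.*

**Remark 5.2.** Suppose that $L$ is centred with covariance matrix $\Sigma_L>0$. By Section 6.4 of Fasen-Hartmann and Schenk (2025), their local orthogonality graph has the same directed edges as $G_Y$, apart from loops. It has the edge $a\sim b$ if and only if $[\Sigma_L]_{ab}\ne0$. The two graphs thus agree whenever uncorrelated components of $L$ are independent, e.g., for a centred multivariate subordinator. In this case, separation in the local orthogonality graph yields conditional independence, although the process is not Gaussian.

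## 6. Conclusion

The main findings are as follows.

(a) For feedback through a locally Lipschitz drift, $m$-separation implies conditional independence and $\mu$-separation implies local independence. No likelihood is required.

(b) The result depends on the regularity of the drift and fails for Hölder drifts.

(c) For stationary MCAR processes, both properties hold for every driving Lévy process with a logarithmic moment.

We have not settled whether (G3) can be dropped at this level of generality, nor whether Theorem 5.1 extends to nonlinear stationary systems.

## Appendix A. Proofs of Section 2

*Proof of Lemma 2.1.* Let $i=1$. Then $\mathcal A_1\vee\mathcal G\perp\!\!\!\perp\mathcal A_2\mid\mathcal H$, and weak union gives the claim. The case $i=2$ is symmetric. ∎

*Proof of Lemma 2.2.* Let $F(\xi,\eta)$ be one of $\varphi(\xi)$, $\psi(\eta)$ and $\varphi(\xi)\psi(\eta)$.

(a) Put $\tau=2d_{TV}(P,P')$. Let $\nu,\nu'$ be the laws of $M,M'$, and let $m_F,m'_F$ be the regression functions of $F$ under $P,P'$, chosen with values in $[-1,1]$. Both $m_F\nu-m_F'\nu'$ and $\nu-\nu'$ have total variation norm at most $\tau$. Hence $\int|m_F-m_F'|\,d\nu\le2\tau$. The two conditional covariance functions are bounded by $2$ and therefore differ by at most $6\tau$ in $L^1(\nu)$. Replacing $\nu$ by $\nu'$ costs at most another $2\tau$.

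(b) Let $m_F(Y)=\mathbb E[F\mid Y]$. By assumption, $\mathbb E[F\mid M_n]=\mathbb E[m_F(Y)\mid M_n]$. Since conditional expectation is an orthogonal projection, every bounded continuous $h$ satisfies
$$
\big\|m_F(Y)-\mathbb E[F\mid M_n]\big\|\le\big\|m_F(Y)-h(g_n(M_n))\big\|\longrightarrow\|m_F(Y)-h(Y)\|.
$$
The limit can be made arbitrarily small. Thus $\mathbb E[F\mid M_n]\to\mathbb E[F\mid Y]$ in $L^2$ for all three choices of $F$. ∎

*Proof of Lemma 2.4.* Restrict $G$ to $W$ and delete all directed edges starting in $C$. It suffices to show that no path in this graph joins $A$ and $B$. We can then take for $V_1$ the union of the connected components meeting $A$.

Suppose there is such a path, and choose one with the fewest occurrences of colliders outside $C$. All its intermediate vertices in $C$ are colliders. Since it is not $m$-connecting, it has a collider $v\notin C$. Take a shortest directed path, possibly trivial, from $v$ to $A\cup B\cup C$. None of its edges was deleted.

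If this directed path ends in $C$, insert it and its reversal at $v$. If it ends in $A$, use it in place of the part between $A$ and $v$. If it ends in $B$, use it in place of the part between $v$ and $B$. In each case the number of colliders outside $C$ decreases, a contradiction. ∎

## Appendix B. Proofs of Section 3

In Sections B.1–B.3, we fix $T<\infty$ and a partition $W=V_1\cup V_2$ as in Lemma 2.4. Put $\xi=\zeta_{V_1}$ and $\eta=\zeta_{V_2}$. These are independent by (S1) and (G2). All processes are restricted to $[0,T]$.

### B.1. Truncated systems

Let $r\ge T$ and $r'$ be positive integers, and let $\pi_r$ project each vertex coordinate onto the closed ball of radius $r$. The *truncated system* is obtained by making the following replacements in (3.1):

- $N_v$ is replaced by $\pi_rN_v$, and $\sigma_v$ by $\sigma_v\circ\pi_r$;
- $f_v$ is replaced by $f_v(t,\theta_v,\pi_rx)\mathbf 1\{K_{v,r}(\theta_v)\le r'\}$;
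- the jumps of $L_v$ of size larger than $r$ are removed.

The new ingredients at $v$ are functions of the original $\zeta_v$. Conditions (G1) and (G3) and Assumption 2 are preserved. We keep $\xi$ and $\eta$ unchanged. Until Section B.3, the symbols $X,N,f,\sigma,L$ refer to the truncated system, and $c$ denotes constants depending only on this system and on $T$.

The coefficients are now bounded and globally Lipschitz. The process $L$ is the sum of a linear drift and a square-integrable Lévy martingale. Hence, for predictable $H$ and $s\le t\le T$,
$$
\Big\|\int_s^tH\,dL\Big\|^2\le c\int_s^t\|H(u)\|^2\,du. \tag{B.1}
$$
With Doob's inequality, we obtain $\mathbb E\sup_{t\le T}|X(t)|^2<\infty$. Under Assumption 2(b), we also have
$$
\|X(t)-X(s)\|^2\le c|t-s|^\alpha. \tag{B.2}
$$

We use the following measurability fact.

**(M)** Suppose that the equations of a set $E$ of vertices are solved with a given adapted càdlàg input in place of the coordinates $\mathrm{pa}(E)\setminus E$. Then the solution on $[0,t]$ is measurable with respect to $\zeta_E$ and the input on $[0,t)$.

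Indeed, the solution is the limit of its Picard iterates. Each iterate has this measurability, because stochastic integrals of left-continuous integrands are limits in probability of Riemann sums (see Protter, 2005, Chapters II and V).

In particular, $X_W$ is a function of $(\xi,\eta)$. By (S2) and (M), for every ancestral $U\subseteq W$,
$$
\mathcal F_T^{U\cap V_i}\subseteq\sigma(\zeta_{V_i})\vee\mathcal F_T^{C\cap U},\qquad i=1,2. \tag{B.3}
$$

### B.2. Observing one strong component

**Proposition B.1.** *Let $U\subseteq W$ be ancestral, and let $S\subseteq W\setminus U$ be a strong component such that $U\cup S$ is ancestral. For the truncated system,*
$$
\xi\perp\!\!\!\perp\eta\mid\mathcal F_T^{C\cap U}\quad\Longrightarrow\quad\xi\perp\!\!\!\perp\eta\mid\mathcal F_T^{C\cap(U\cup S)}.
$$

*Proof.* Let $O=C\cap S$, which we may assume to be non-empty. Put $\kappa=0$ if all $\sigma_v$ are constant and $\kappa=1$ otherwise. For an interval $J=(s,t]$, write $x[J]=x(t)-x(s)$. The construction below depends on an integer $n\geq2$, but the constants $c$ do not.

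*Step 1: Noisy measurements of the true path.* Define
$$
\delta_n=T\Big(\sum_{m=n}^{n^2}\frac1m\Big)^{-1},\qquad h_m=\frac{\delta_n}{m},\quad m=n,\ldots,n^2.
$$
Then $\sum_mh_m=T$ and $\delta_n\to0$. Divide $(0,T]$ into consecutive left-open blocks $I_{n^2},I_{n^2-1},\ldots,I_n$, where $I_m$ has length $h_m$. Note that $m$ decreases as time increases.

For integers $q_m\ge1$ and levels $\ell=0,\ldots,q_m$, let $\mathcal J_{m,\ell}$ be the partition of $I_m$ into $2^\ell$ equal intervals. The endpoints of all these intervals form a finite grid. Let $\underline t$ be the largest grid point not exceeding $t$. We choose $q_m$ such that
$$
\int_{I_m}\|X(\underline t)-X(t)\|^2\,dt\le c\,h_m4^{-m}. \tag{B.4}
$$
If $\kappa=1$, we take $q_m=\lceil2m/\alpha\rceil$ and use (B.2). If $\kappa=0$, any sufficiently large $q_m$ gives (B.4) with $c=1$, by dominated convergence and because $X$ is càdlàg.

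Let $Z_J=(Z_{J,v})_{v\in O}$ be independent standard Gaussian vectors, one for each interval $J$, independent of all noises. We include them in the filtration at time zero. Define
$$
M_J=X_O[J]+s_JZ_J,\qquad s_J^2=4^{-m}\Big(2^{-\ell/2}+\frac1{q_m}\Big),\qquad J\in\mathcal J_{m,\ell}.
$$
By binary expansion, $(0,\underline t]$ is a disjoint union of complete blocks and of at most one interval of each level in the current block. Denote this family of intervals by $\mathcal J(t)$, and put
$$
R(t)=X_O(0)+\sum_{J\in\mathcal J(t)}M_J=X_O(\underline t)+\sum_{J\in\mathcal J(t)}s_JZ_J,\qquad\varepsilon(t)=R(t)-X_O(t).
$$
We have $\sum_{\ell=0}^{q_m}(2^{-\ell/2}+1/q_m)\le6$. For $t\in I_m$, each coordinate of the Gaussian sum therefore has variance at most $6\sum_{j\ge m}4^{-j}\le8\cdot4^{-m}$. With (B.4), this gives
$$
\int_{I_m}\|\varepsilon(t)\|^2\,dt\le c\,h_m4^{-m},\qquad\|\varepsilon(T)\|^2\le c\,4^{-n}. \tag{B.5}
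$$

Identify a càdlàg path with its class in $L^2[0,T]$ together with its value at $T$. This is an element of a Polish space and generates the same $\sigma$-field as the path. By (B.5), $R\to X_O$ in probability in this space as $n\to\infty$. Let
$$
\mathbf M_n=\big(X_{C\cap U},\,X_O(0),\,(M_J)_J\big).
$$
This is a function of $(X_{C\cap U},X_O)$ and of independent noise. Lemma 2.2(b) yields
$$
\rho(\xi,\eta,\mathbf M_n)\longrightarrow\rho\big(\xi,\eta,(X_{C\cap U},X_O)\big). \tag{B.6}
$$

*Step 2: A finite exchange of messages.* We construct a process $\hat X_S$ together with
$$
\hat M_J=\hat X_O[J]+s_JZ_J,\qquad\hat R(t)=X_O(0)+\sum_{J\in\mathcal J(t)}\hat M_J .
$$
For $v\in S\cap V_i$, the process $\hat X_v$ solves the equation of $v$ with the same $N_v$, $\theta_v$ and $L_v$. In the coefficients, the coordinate of a parent $u$ is taken to be
$$
X_u\ \text{ if }u\in U,\qquad\hat X_u\ \text{ if }u\in S\cap V_i,\qquad\hat R_u\ \text{ if }u\in S\setminus V_i .
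$$
In the last case $u\in O$ by (S2), so $\hat R_u$ is defined. By (S1) and (G3), $\sigma_v$ does not depend on such a coordinate. Thus $\hat R$ enters only the drifts.

The construction is recursive. If $t'<t''$ are neighbouring grid points, then $\hat R$ is constant on $[t',t'')$ and is determined by $X_O(0)$ and the messages whose intervals end by time $t'$. We solve the equations up to $t''$ and then form the messages whose intervals end at $t''$. All resulting processes are adapted.

Let $\mathcal A_i$ be generated by $\zeta_{V_i}$ and all $Z_{J,v}$ with $v\in O\cap V_i$. By the hypothesis and the independence of the Gaussian variables,
$$
\mathcal A_1\perp\!\!\!\perp\mathcal A_2\mid\mathcal F_T^{C\cap U}.
$$
The vector $X_{O\cap V_i}(0)$ is $\mathcal A_i$-measurable. By (M) and (B.3), the $V_i$-coordinates of a message ending at $t''$ are measurable with respect to $\mathcal A_i$, $\mathcal F_T^{C\cap U}$, $X_O(0)$ and the messages ending by $t'$. Finitely many applications of Lemma 2.1 now give
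$$
\xi\perp\!\!\!\perp\eta\mid\hat{\mathbf M}_n,\qquad\hat{\mathbf M}_n=\big(X_{C\cap U},\,X_O(0),\,(\hat M_J)_J\big). \tag{B.7}
$$

*Step 3: The error caused by the messages.* Put $\Delta=\hat X_S-X_S$ and $e(t)=\sup_{s\le t}\|\Delta(s)\|$. This is finite since the coefficients are bounded. The term $N_S$ cancels, so
$$
\Delta(t)=\int_0^t\beta(s)\,ds+\int_0^t\Gamma(s)\,dL_S(s),
$$
where $\beta$ and $\Gamma$ are the differences of the coefficients. Since $\hat R(s)-X_O(s)=\Delta_O(\underline s)+\varepsilon(s)$ and $\hat R$ enters only the drifts,
$$
\|\beta(s)\|\le c\big(e(s)+\|\varepsilon(s)\|\big),\qquad\|\Gamma(s)\|\le c\,\kappa\,e(s). \tag{B.8}
$$
By Minkowski's inequality and (B.1),
$$
e(t)^2\le c\Big(\int_0^t\|\varepsilon(s)\|\,ds\Big)^2+c\int_0^te(s)^2\,ds.
$$
We apply Gronwall's lemma, and then the Cauchy–Schwarz inequality and (B.5) on each block. For $t\in I_m$, this gives
$$
e(t)\le c\int_0^t\|\varepsilon(s)\|\,ds\le c\sum_{j\ge m}h_j2^{-j}\le c\,h_m2^{-m}. \tag{B.9}
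$$
Thus the accumulated error is smaller than the current noise level $2^{-m}$ by a factor of order $h_m$.

The intervals in $\mathcal J_{m,\ell}$ have length $2^{-\ell}h_m$ and partition $I_m$. The Cauchy–Schwarz inequality and (B.1), followed by (B.5), (B.8) and (B.9), yield
$$
\begin{aligned}
\sum_{J\in\mathcal J_{m,\ell}}\|\Delta[J]\|^2&\le2\cdot2^{-\ell}h_m\int_{I_m}\|\beta(s)\|^2\,ds+c\int_{I_m}\|\Gamma(s)\|^2\,ds\\
&\le c\,4^{-m}\big(2^{-\ell}h_m^2+\kappa h_m^3\big).
\end{aligned} \tag{B.10}
$$

*Step 4: The error cannot be detected.* Let $\hat P_n$ and $P_n$ be the laws of $(\xi,\eta,\hat{\mathbf M}_n)$ and $(\xi,\eta,\mathbf M_n)$. The entries $X_{C\cap U}$ and $X_O(0)$ are the same functions of $(\xi,\eta)$ under both laws. Order the messages by the right endpoints of their intervals, breaking ties arbitrarily.

Given $(\xi,\eta)$ and the preceding messages, $\hat M_J$ is Gaussian with mean $\hat X_O[J]$ and covariance $s_J^2$ times the identity. Indeed, the mean is measurable with respect to these variables by Step 2, and $Z_J$ is independent of them. Under $P_n$, the corresponding conditional law has mean $X_O[J]$ and the same covariance. The chain rule for relative entropy and (B.10) give
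$$
\begin{aligned}
\mathrm{KL}(\hat P_n\,|\,P_n)=\sum_J\frac{\|\Delta_O[J]\|^2}{2s_J^2}
&\le c\sum_{m=n}^{n^2}\sum_{\ell=0}^{q_m}\frac{2^{-\ell}h_m^2+\kappa h_m^3}{2^{-\ell/2}+1/q_m}\\
&\le c\sum_{m=n}^{n^2}\big(h_m^2+\kappa\,q_m^2h_m^3\big).
\end{aligned}
$$
In the last step, we bounded the denominator below by $2^{-\ell/2}$ for the first term and by $1/q_m$ for the second.

Now $h_m\le\delta_n/n$, $\kappa q_mh_m\le c\,\delta_n$ and $\sum_mh_m=T$. Therefore
$$
\mathrm{KL}(\hat P_n\,|\,P_n)\le c\Big(\frac{\delta_n}{n}+\delta_n^2\Big)\longrightarrow0.
$$
By Pinsker's inequality, $d_{TV}(\hat P_n,P_n)\to0$. Lemma 2.2(a) and (B.7) imply $\rho(\xi,\eta,\mathbf M_n)\to0$. By (B.6), $\rho(\xi,\eta,(X_{C\cap U},X_O))=0$. Since $\varphi$ and $\psi$ were arbitrary, the proposition follows. ∎

### B.3. Proofs of Subsection 3.2

*Proof of Theorem 3.3.* Order the strong components in $W$ so that every initial union is ancestral. Starting from $U=\emptyset$ and the independence of $\xi$ and $\eta$, Proposition B.1 gives $\xi\perp\!\!\!\perp\eta\mid\mathcal F_T^C$ for every truncated system. By (B.3) with $U=W$, every truncated system satisfies
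$$
(\xi,X_{V_1})\perp\!\!\!\perp(\eta,X_{V_2})\mid X_C. \tag{B.11}
$$

Now consider the original system. Take the event that $|X|$, $|N|$ and the jump sizes of $L$ stay below $r$ on $[0,T]$, and that $K_{v,r}(\theta_v)\le r'$ for all $v$. By local uniqueness, the original and the truncated solution agree on this event. Its probability is arbitrarily close to one if first $r$ and then $r'$ are chosen large. By Lemma 2.2(a), (B.11) holds for the original system.

As $A\subseteq V_1$ and $B\subseteq V_2$, this proves the theorem for $T<\infty$. For $T=\infty$, take events in $\mathcal F_t^A$ and $\mathcal F_t^B$ with $t<\infty$. Their conditional probabilities given $\mathcal F_u^C$ factorise for all $u\geq t$. Let $u\to\infty$, and conclude by martingale convergence and a monotone class argument. ∎

*Proof of Corollary 3.5.* The processes $\Pi_v$, $v\notin W$, remain independent Poisson processes when $\zeta_W$ is added to the filtration at time zero. For bounded intensities, their likelihood process is a martingale (Brémaud, 1981, Chapter VI). Hence $\mathbb E[\prod_{v\notin W}\mathcal E_v\mid\zeta_W]=1$.

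Since $X_W$ is a function of $\zeta_W$, the density of $\mathbb Q$ on $\sigma(\zeta_W)$ is $g_1g_2$, where $g_i=\prod_{v\in V_i}\mathcal E_v$. By (S2), $g_i$ is a function of $(\zeta_{V_i},X_{V_i},X_C)$. By Bayes' formula, a density of this form preserves (B.11). ∎

### B.4. Proof of Proposition 3.6

(a) Let $v_0,\ldots,v_n$ be an $m$-connecting path from $A$ to $B$. For each position $j$, give the vertex $v_j$ a scalar coordinate $x_j$. A repeated vertex thus receives several coordinates. Unused vertices carry the zero process.

The colliders cut the path into pieces $0,\ldots,r$. Each piece has a source, which is a vertex or an undirected edge, and all its other edges are directed away from the source. Let $\vartheta_0,\ldots,\vartheta_r$ be independent standard Gaussian variables. Include $\vartheta_i$ in the noise of the one or two vertices of the source of piece $i$, so that (G2) holds.

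Put $y_j=\vartheta_{i-1}-\vartheta_i$ if $j$ is the collider between pieces $i-1$ and $i$, and put $y_j=\vartheta_i$ at the other positions of piece $i$. Then $y_j$ is a signed sum of source variables available at $j$ and of the values $y_l$ with $l\to j$ on the path.

Let $k_j$ be the length of the longest directed subpath ending at $j$. For each source term, include $\pm\vartheta_it^{k_j}$ in $N$. For each $l\to j$, include $\pm k_jt^{k_j-k_l-1}x_l$ in the drift, noting that $k_j\ge k_l+1$. With $\sigma=0$, the assumptions hold and the solution is $x_j(t)=y_jt^{k_j}$.

Hence $\mathcal F_T^C$ is generated by the differences $\vartheta_{i-1}-\vartheta_i$. Moreover, $\vartheta_0$ is $\mathcal F_T^A$-measurable and $\vartheta_r$ is $\mathcal F_T^B$-measurable. Their conditional covariance is $1/(r+1)\ne0$.

(b) We embed a nonlinear simultaneous system of the kind used by Spirtes (1995). Choose an integer $p\ge2$ with $1-1/p\ge\gamma$. Put $g(t,y)=pt^{p-1}\sin(y/t^p)$ and $g(0,y)=0$. Then
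$$
|g(t,y)-g(t,y')|\le p\min\{2t^{p-1},\,|y-y'|/t\}\le2p\,|y-y'|^{1-1/p}.
$$
Let $\theta_1,\theta_2$ be uniform on $\{0,1/2\}$ and let $\theta_3,\theta_4$ be standard Gaussian, all independent. Let $X_1\equiv\theta_1$, $X_2\equiv\theta_2$ and
$$
X_3(t)=\theta_3t^p+\int_0^tX_1(s)\,g(s,X_4(s))\,ds,\qquad X_4(t)=\theta_4t^p+\int_0^tX_2(s)\,g(s,X_3(s))\,ds.
$$
The edges are $1\to3$, $2\to4$, $3\to4$ and $4\to3$, so $\{1\}\bowtie_m\{2\}\mid\{3,4\}$.

Every solution has finite norm $\max_{v=3,4}\sup_{t>0}|X_v(t)|/t^p$, and the equations define a contraction with constant at most $1/2$ in this norm. The unique solution is therefore $X_v(t)=y_vt^p$, $v=3,4$, where
$$
y_3=\theta_3+\theta_1\sin y_4,\qquad y_4=\theta_4+\theta_2\sin y_3 .
$$
Let $\phi$ be the standard Gaussian density. By a change of variables, the conditional law of $(\theta_1,\theta_2)$ given $(y_3,y_4)$ is proportional to
$$
\phi(y_3-\theta_1\sin y_4)\,\phi(y_4-\theta_2\sin y_3)\,(1-\theta_1\theta_2\cos y_3\cos y_4).
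$$
Its odds ratio is $1-\frac14\cos y_3\cos y_4$, which differs from one almost surely. ∎

## Appendix C. Proof of Theorem 4.2

Put $A'=A\setminus C$ and $B'=\mathrm{pa}(B)\setminus C$. These sets are disjoint, since otherwise a single edge would be an excluded path. An $m$-connecting path from $A'$ to $B'$ given $C$ could be extended by an edge into $B$. Its former endpoint would become a non-collider outside $C$, which again produces an excluded path. Hence $A'\bowtie_mB'\mid C$.

By (G1), $\Lambda_B(t)$ is measurable with respect to $\mathcal F_t^{B'}\vee\mathcal F_t^C$. For every $u>t$, Theorem 3.3 therefore gives
$$
\mathbb E\big[g(\Lambda_B(t))\mid\mathcal F_u^{A\cup C}\big]=\mathbb E\big[g(\Lambda_B(t))\mid\mathcal F_u^C\big].
$$
The claim follows from backward martingale convergence as $u\downarrow t$. ∎

## Appendix D. Proofs of Section 5

We call a square polynomial matrix *stable* if its determinant has no zero with non-negative real part.

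**Lemma D.1.** *Let $Z$ be a strictly stationary càdlàg process, let $Q$ be stable, and let $t\le\infty$. Then $Z$ up to time $t$ generates the same $\sigma$-field as the random distribution $Q(D)Z$ on $(-\infty,t)$.*

*Proof.* Let $\mathcal G$ be the latter $\sigma$-field. It is clearly contained in the former. Put $\chi=\det Q$. Multiplying by the adjugate of $Q$, we see that $\chi(D)Z$ on $(-\infty,t)$ is $\mathcal G$-measurable.

Let $z$ be the convolution of a component of $Z$ with a smooth function compactly supported in $(0,\infty)$. Then $z$ is smooth and strictly stationary, and $\chi(D)z(u)$ is $\mathcal G$-measurable for $u\le t$. If $\chi$ is constant, the same is true of $z(u)$.

Otherwise, apply variation of constants from time $-n$. This writes $z(u)$ as a $\mathcal G$-measurable integral plus a linear function of $z(-n)$ and its derivatives. The coefficients of this function tend to zero by stability, and the law of its argument does not depend on $n$. The second term thus tends to zero in probability, so $z(u)$ is again $\mathcal G$-measurable.

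Letting the convolution kernel concentrate at zero, we recover $Z(u-)$. By stationarity, $Z(u-)=Z(u)$ almost surely. ∎

*Proof of Theorem 5.1.* (a) Take $W=V_1\cup V_2$ from Lemma 2.4 and put $H_i=V_i\setminus C$. By (S1) and Remark 3.2(a), the $\sigma$-fields $\mathcal A_i=\sigma(L_{V_i})$ are independent. Since $W$ is ancestral, $P$ is block triangular and $P_{WW}$ is stable. By (S2), the rows $V_i$ of the equation are
$$
P_{V_iH_i}(D)Y_{H_i}+P_{V_iC}(D)Y_C=DL_{V_i}.
$$

By Euclidean row reduction, there is a polynomial matrix $U_i$ with constant non-zero determinant such that $U_iP_{V_iH_i}$ consists of a square block $T_i$ above $|V_i\cap C|$ zero rows. Split the rows of $U_i$ accordingly into $U_i'$ and $U_i''$, and put $Q_i=U_i''P_{V_iC}$. Empty blocks are omitted. Then
$$
T_i(D)Y_{H_i}=U_i'(D)\big(DL_{V_i}-P_{V_iC}(D)Y_C\big), \tag{D.1}
$$
$$
Q_i(D)Y_C=U_i''(D)\,DL_{V_i}. \tag{D.2}
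$$
Stacking $Q_1$ and $Q_2$ gives a square matrix $Q$. After a permutation, the transformed matrix $P_{WW}$ is block triangular with diagonal blocks $T_1$, $T_2$ and $Q$. Hence all three are stable.

By Lemma D.1 and (D.2), $\mathcal F_t^C=\mathcal G_1\vee\mathcal G_2$, where $\mathcal G_i\subseteq\mathcal A_i$ is generated by $U_i''(D)DL_{V_i}$ on $(-\infty,t)$. Two applications of Lemma 2.1 give $\mathcal A_1\perp\!\!\!\perp\mathcal A_2\mid\mathcal F_t^C$. By Lemma D.1 and (D.1), $\mathcal F_t^{H_i}\subseteq\mathcal A_i\vee\mathcal F_t^C$. As $A\subseteq H_1$ and $B\subseteq H_2$, assertion (a) follows.

(b) The derivatives in $\Lambda_B(t)$ can almost surely be computed from the left, so $\Lambda_B(t)$ is $\mathcal F_t^{\mathrm{pa}(B)}$-measurable. The argument of Appendix C applies, with (a) in place of Theorem 3.3. ∎

## References

Boeken, P. and Mooij, J. M. (2026). Causal graphs, Markov properties and do-calculus for stochastic differential equations. arXiv:2607.12140.

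Brémaud, P. (1981). *Point Processes and Queues: Martingale Dynamics*. Springer, New York.

Chan, T.-H. H., Shi, E. and Song, D. (2011). Private and continual release of statistics. *ACM Trans. Inf. Syst. Secur.* **14**, Article 26.

Comte, F. and Renault, E. (1996). Noncausality in continuous time models. *Econom. Theory* **12** 215–256.

Darwiche, A. (2009). *Modeling and Reasoning with Bayesian Networks*. Cambridge University Press, Cambridge.

Didelez, V. (2008). Graphical models for marked point processes based on local independence. *J. R. Stat. Soc. Ser. B* **70** 245–264.

Dwork, C., Naor, M., Pitassi, T. and Rothblum, G. N. (2010). Differential privacy under continual observation. In *Proc. 42nd ACM Symposium on Theory of Computing* 715–724.

Eichler, M. (2007). Granger causality and path diagrams for multivariate time series. *J. Econom.* **137** 334–353.

Eichler, M. (2012). Graphical modelling of multivariate time series. *Probab. Theory Relat. Fields* **153** 233–268.

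Fasen-Hartmann, V. and Schenk, L. (2025). Mixed orthogonality graphs for continuous-time stationary processes. *Stochastic Process. Appl.* **179** 104501. arXiv:2308.08890.

Forré, P. and Mooij, J. M. (2017). Markov properties for graphical models with cycles and latent variables. arXiv:1710.08775.

Ganguly, A. and Ramanan, K. (2022). Interacting jump processes preserve semi-global Markov random fields on path space. arXiv:2210.09253.

Hu, K., Ramanan, K. and Salkeld, W. (2024). The fundamental martingale with applications to Markov random fields. arXiv:2405.08795.

Kempf, S., Kilbertus, N. and Manten, G. (2026). Markov-equivalent conditional independence graphs on path spaces. arXiv:2611.20877.

Lacker, D., Ramanan, K. and Wu, R. (2021). Locally interacting diffusions as Markov random fields on path space. *Stochastic Process. Appl.* **140** 81–114.

Lauritzen, S. (2024). Total variation convergence preserves conditional independence. *Statist. Probab. Lett.* **214**.

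Marquardt, T. and Stelzer, R. (2007). Multivariate CARMA processes. *Stochastic Process. Appl.* **117** 96–120.

Maurer, U. M. (1993). Secret key agreement by public discussion from common information. *IEEE Trans. Inform. Theory* **39** 733–742.

Mogensen, S. W. and Hansen, N. R. (2022). Graphical modeling of stochastic processes driven by correlated noise. *Bernoulli* **28** 3023–3050. Preprint arXiv:2005.07568.

Mogensen, S. W., Malinsky, D. and Hansen, N. R. (2018). Causal learning for partially observed stochastic dynamical systems. In *Proc. 34th Conference on Uncertainty in Artificial Intelligence*.

Protter, P. E. (2005). *Stochastic Integration and Differential Equations*, 2nd ed. Springer, Berlin.

Sato, K. (1999). *Lévy Processes and Infinitely Divisible Distributions*. Cambridge University Press, Cambridge.

Spirtes, P. (1995). Directed cyclic graphical representations of feedback models. In *Proc. 11th Conference on Uncertainty in Artificial Intelligence* 491–498.
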